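\documentclass[nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}

\newcommand{\as}{\alpha_s}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Fully differential non-factorisable corrections to VBF Higgs
  production at N$^3$LO in the eikonal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We derive the order-$\as^3$ (N$^3$LO) corrections to vector-boson
  fusion (VBF) Higgs production that arise from gluon exchange between
  the two hadronic systems. The result holds for any infrared-safe,
  flavour-blind observable, at leading power in the eikonal expansion,
  and includes all real and virtual terms with their full colour
  dependence. Previously, only running-coupling terms and leading
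  jet-veto logarithms were known at this order. We combine light-cone
  wave functions with the projection-to-Born method and cancel all
  poles analytically. The corrections contain a logarithm of the
  partonic energy and a gluon-initiated channel, both absent from the
  eikonal result at NNLO. They vanish for observables that depend only
  on the Higgs momentum. At a benchmark point that we evaluate in closed
  form, with a partonic energy of 1 TeV, they are about $90\%$ of the
  NNLO non-factorisable term, three times the running-coupling estimate.
\end{abstract}

\maketitle

The couplings of the Higgs boson~\cite{discovery} to the $W$ and $Z$ are
a direct test of electroweak symmetry breaking. Vector-boson fusion
(VBF) gives access to them at the LHC, through events with two forward
tagging jets. Since the measurements cut on those jets, they call for
predictions that are differential in the hadronic final state.

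Most calculations treat VBF as two independent deep-inelastic
scatterings (DIS)~\cite{Han}. In this factorised approximation, the
cross section integrated over hadronic final states is known at
next-to-next-to-leading order (NNLO)~\cite{Bolzoni} and at
N$^3$LO~\cite{DK}. The fully differential NNLO result was first obtained
by Cacciari, Dreyer, Karlberg, Salam and Zanderighi, who introduced the
projection-to-Born method for the purpose~\cite{P2B}. It has since been
confirmed with other methods~\cite{CGGH,ACMR}.

Gluon exchange between the two quark lines first contributes at NNLO.
Liu, Melnikov and Penin computed it in the eikonal limit~\cite{LMP}, and
found that a factor $\pi^2$ from the Glauber phase partly offsets its
colour suppression. Their result was studied further in
Refs.~\cite{DKT,Gates}, and supplemented with real
radiation~\cite{ABM} and the first power correction~\cite{LMQ}. Work
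towards exact NNLO amplitudes is under way~\cite{exact}. The
non-factorisable term has a scale uncertainty of $20$--$30\%$, which
calls for the next order. Ref.~\cite{BLM} judged that calculation to be
unfeasible at the time and obtained its running-coupling part. The
leading logarithms of a jet-veto scale have also been
studied~\cite{FS,Becher}.

In this letter we obtain the whole order-$\as^3$ non-factorisable
correction in the eikonal limit, fully differentially. The result is
Eq.~(\ref{eq:main}). Besides the projection idea of Ref.~\cite{P2B}, it
rests on two published inputs. One is the high-energy factorisation of
amplitudes into light-cone wave functions and Wilson
lines~\cite{BKS,Balitsky,CH}, which we use in the same way as NLO
calculations of forward particle production do~\cite{CXY}. The other is
the one-loop quark--quark amplitude, Eq.~(\ref{eq:known}).

We keep the diagrams in which each vector boson couples to the quark line
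that comes from its own proton, either directly or through the splitting
of an incoming gluon. The assignment is the same in the amplitude and its
conjugate.%
\footnote{This class is gauge invariant. It can be isolated by giving
  each proton its own copy of the quark flavours, with both copies
  coupled to the same gluons. It excludes identical-quark interference,
  Higgs-strahlung, and vector bosons attached to further quark traces.}
The non-factorisable correction is the difference between these diagrams
and their factorised approximation.

Let us first set up the limit. The incoming partons have light-cone
momenta $p_1^+$ and $p_2^-$, with $\hat s=p_1^+p_2^-$. We take
$\hat s\to\infty$ at fixed masses and transverse momenta, with
$\delta=\max(p_H^+/p_1^+,\,p_H^-/p_2^-)\to0$, and drop powers of
$\delta$. Momenta without light-cone indices are transverse from here on.
Let $P_1$ and $P_2$ be the total outgoing momenta of the two hadronic
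sectors, so that $p_H=-P_1-P_2$. If gluons transfer a total momentum $l$
from sector 2 to sector 1, the vector bosons, of mass $M$, give the
factor
\begin{equation}
  G(l)=\frac{1}{[(P_1-l)^2+M^2]\,[(P_2+l)^2+M^2]}\,.
\end{equation}
We write $G_0=G(0)$, $G_i=G(l_i)$ and $G_{12}=G(l_{12})$, with
$l_{12}=l_1+l_2$. The Born cross section is $d\Phi\,G_0^2$, where
$d\Phi=w\,d^2P_1\,d^2P_2\,dy_H$. The constant $w$ contains the
electroweak couplings and does not depend on $\hat s$.

In $4-2\ep$ dimensions, with the $\overline{\rm MS}$ coupling, we use
\begin{equation}
  [dl]=\frac{\mu^{2\ep}\,\Gamma(1-\ep)}{\pi^{1-\ep}}\,d^{2-2\ep}l\,,\qquad
  \avg{X}=\int\frac{[dl_1]}{l_1^2}\frac{[dl_2]}{l_2^2}\,X\,.
\end{equation}
It is understood that $X$ is averaged over the signs of $l_1$ and of
$l_2$. Two partons at transverse separation $b$ acquire the phase
$\exp(-i\as\,T_1\!\cdot\!T_2\int[dl]\,e^{il\cdot b}/l^2)$. Expanding it
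to second order gives the NNLO result of Ref.~\cite{LMP},
\begin{equation}
  \label{eq:nnlo}
  \hat\sigma^{(2)}=\as^2\,C\int d\Phi\;\cD\,O_B\,,\qquad
  \cD=\avg{D},\qquad D=G_1G_2-G_0G_{12}\,,
\end{equation}
where $C=(N_c^2-1)/(4N_c^2)$ and $O_B$ is the observable for Born
kinematics. The integral is finite because $D$ vanishes when either $l_i$
does.

At the next order, a single exchange still vanishes by colour. Each
exchange brings a factor $i$ and $G$ is real, so terms with three
exchanges cancel against their complex conjugates. We therefore need the
terms with two exchanges and one further real or virtual parton.

Two descriptions cover the phase space of that parton. Suppose that it
carries a fraction $\xi\gg\delta$ of $p_1^+$. Its minus momentum is then
much smaller than $p_H^-$ and drops out of the vector-boson propagators.
The vector boson and the exchanged gluons act on sector 1 at a single
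light-cone time, as a shock wave. We call this parton collinear, and
likewise for sector 2.

Suppose instead that it is a gluon with small fractions of both $p_1^+$
and $p_2^-$, which we call soft. It sees the quarks as recoilless Wilson
lines. A vector boson couples to such a line through an eikonal current
that commutes with colour. Summing over its position along the line thus
gives the Born factor, whatever gluons are attached. In impact-parameter
space, soft gluons therefore multiply the production amplitude by a
function of $b$ that is \emph{the same as in quark--quark scattering
  without a Higgs boson}. The two descriptions overlap, and we separate
them at $\xi=\xi_0$, with $\delta\ll\xi_0\ll1$. We take $\xi_0\to0$ at
fixed $\ep<0$, keeping its logarithm.

Consider a collinear splitting in sector 1, and put $P=P_1$. One outgoing
parton has fraction $\xi$ and momentum $k$, and the other has $1-\xi$ and
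$p=P-k$. The first is the gluon in $q\to qg$ and the antiquark in
$g\to q\bar q$. The light-cone wave function is $\psi(\kappa)=
\kappa/\kappa^2$, with $\kappa$ the relative momentum, times a spin
matrix that depends only on $\xi$. If the exchanged gluons give momenta
$c_k$ and $c_p$ to the two partons, the amplitudes are $G(c_k+c_p)$ times
\begin{equation}
  \label{eq:Psi}
  \Psi_q=\psi(k-c_k)-\psi(k-\xi P)\,,\qquad
  \Psi_g=\psi(k-c_k)+\psi(p-c_p)\,.
\end{equation}
The two terms of $\Psi_q$ describe emission before and after the shock
wave. The second does not depend on which parton is struck, so the sum
over attachments supplies the colour charge of the parent. In $\Psi_g$
the splitting must come first, and the vector boson strikes either the
quark or the antiquark.

The spin sum gives the weight $(\as/2\pi)\,\cP_a(\xi)\,d\xi\,[dk]$, with%
\footnote{There is also an imaginary term, antisymmetric in the vector
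  indices of the two wave functions. It cancels against the complex
  conjugate in the real contribution and integrates to zero in the
  virtual one.}
\begin{equation}
  \cP_q=C_F\,\frac{1+(1-\xi)^2-\ep\,\xi^2}{\xi}\,,\qquad
  \cP_g=T_R\left[1-\frac{2\xi(1-\xi)}{1-\ep}\right].
\end{equation}
The colour trace in sector 2 projects the two exchanged gluons onto a
singlet, so their ordering is irrelevant. In place of $D$ in
Eq.~(\ref{eq:nnlo}) we then have
\begin{equation}
  \label{eq:R}
  R_a=\sum_{i,j\in\{p,k\}}\frac{T_i\!\cdot\!T_j}{C_F}
  \Big[G_1G_2\,\Psi_a(l_1^{i})\cdot\Psi_a(l_2^{j})
  -G_0G_{12}\,\Psi_a(0)\cdot\Psi_a(l_1^{i},l_2^{j})\Big],
\end{equation}
where $l^i$ means that $l$ is absorbed by parton $i$. For $a=q$, the
colour factors are $T_p^2=C_F$, $T_k^2=C_A$ and
$T_p\!\cdot\!T_k=-C_A/2$. For $a=g$, they are $T_p^2=T_k^2=C_F$ and
$T_p\!\cdot\!T_k=1/(2N_c)$. With $A=\psi(k)-\psi(k-\xi P)$ and
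$u_i=\psi(k-l_i)-\psi(k)$, the quark case reads
\begin{equation}
  \label{eq:Rq}
  R_q=D\Big[A^2+\frac{C_A}{2C_F}A\cdot(u_1+u_2)\Big]
  +\frac{C_A}{C_F}\Big[G_1G_2\,u_1\cdot u_2
  -G_0G_{12}\,A\cdot(u_{12}-u_1-u_2)\Big].
\end{equation}
For $\xi\to0$ at fixed $k$, only the $u_1\cdot u_2$ term survives. It is
the square of Lipatov's emission vertex~\cite{BFKL}. Thus $R_q$ remains
valid for central gluons. We use it for gluon rapidities $y>y_0$, with an
arbitrary central $y_0$, and use its mirror image for $y<y_0$.

We project each real event onto the Born event with the same incoming
momenta and the same $P_1$, $P_2$ and $y_H$. This splits the cross
section into an inclusive and an exclusive ingredient. The projection is
chosen so that $G$ does not depend on $k$ or $\xi$, which makes the
integrals over the extra parton elementary.

The inclusive ingredient is the sum of the virtual terms and the
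projected real terms. Its collinear part needs only the integral
\begin{equation}
  \label{eq:B}
  \int[dk]\;\psi(k-a)\cdot\psi(k-b)=B(a-b)\,,\qquad
  B(q)=\frac1\ep\left(\frac{\mu^2}{q^2}\right)^{\ep}
  \big[1+{\cal O}(\ep^3)\big]\,,\qquad B(0)=0\,.
\end{equation}
A virtual gluon that does not cross the shock wave gives a scaleless
integral. For one that does cross it, the relative momentum changes by
$c_k-\xi P$, and the overlap of the wave functions is $B(c_k-\xi P)$.
Define $\bar B_i=B(l_i-\xi P)-B(\xi P)$. Projecting the colour charges
back onto the quark, we find that the amplitudes with zero, one and two
(singlet) exchanges are multiplied by
$1+(\as/2\pi)\int d\xi\,\cP_q\,v_n$, where
\begin{equation}
  \label{eq:v}
  v_0=B(\xi P)\,,\qquad
  v_1(l_1)=v_0+\frac{C_A}{2C_F}\bar B_1\,,\qquad
  v_2=v_0+\frac{C_A}{C_F}\Big[\bar B_{12}-\frac{\bar B_1+\bar B_2}{2}\Big].
\end{equation}
The virtual counterpart of $R_q$ is
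$V=G_1G_2\,[v_1(l_1)+v_1(l_2)]-G_0G_{12}\,[v_0+v_2]$.

Write $B_i=B(l_i)$ and $B_\pm=B(l_1\pm l_2)$. By Eq.~(\ref{eq:B}), the
integrals of $A^2$, $A\cdot u_i$ and $u_1\cdot u_2$ over $k$ are
$-2B(\xi P)$, $B_i-\bar B_i$ and $B_--B_1-B_2$. All terms that involve
$\xi P$ then cancel:
\begin{equation}
  \label{eq:coll}
  V+\int[dk]\,R_q=\frac{C_A}{C_F}
  \big(G_1G_2\,\ell_--G_0G_{12}\,\ell_+\big)\,,\qquad
  \ell_\pm=B_\pm-\frac{B_1+B_2}{2}
  \;\xrightarrow{\ep\to0}\;\ln\frac{|l_1||l_2|}{(l_1\pm l_2)^2}\,.
\end{equation}
The $\xi$ integral gives $\int_{\xi_0}^1d\xi\,\cP_q=
-C_F(2\ln\xi_0+3/2)+{\cal O}(\ep)$. Sector 2 contributes the same amount.

The soft part has three terms. The first multiplies the exchange of one
gluon by $1+(\as/2\pi)\,s(l)$. Since it does not depend on the Higgs
vertex, we can read it off from quark--quark scattering. For
$\hat s\gg l^2$, the real part of the unrenormalised one-loop amplitude,
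projected on the tree and divided by it, is $\as/2\pi$
times~\cite{FFQ,DDG}
\begin{equation}
  \label{eq:known}
  \left(\frac{\mu^2}{l^2}\right)^{\ep}\left[
  \frac{C_A}{\ep}\ln\frac{\hat s}{l^2}
  -C_F\Big(\frac{2}{\ep^2}+\frac3\ep+8\Big)+\frac{\beta_0}{\ep}
  +C_A\Big(\frac{85}{18}+\frac{\pi^2}{2}\Big)-\frac{5n_f}{9}\right],
\end{equation}
with $\beta_0=11C_A/6-n_f/3$. These are the coefficients $B^{qq}_{11}$
and $B^{qq}_{10}$ of Eq.~(A.5) in Ref.~\cite{DDG}. The collinear part of
the same amplitude is Eq.~(\ref{eq:v}) with $P=l$, once for each sector:
\begin{equation}
  \label{eq:collqq}
  2\int_{\xi_0}^1 d\xi\,\cP_q\,v_1=
  \left(\frac{\mu^2}{l^2}\right)^{\ep}\left[
  -C_F\Big(\frac{2}{\ep^2}+\frac3\ep+8\Big)
  +C_A\Big(\frac1{\ep^2}-\frac{2\ln\xi_0}{\ep}+1+\frac{2\pi^2}{3}\Big)\right].
\end{equation}
We subtract this from Eq.~(\ref{eq:known}) and renormalise the coupling.
With $L_i=\ln(l_i^2/\mu^2)$ and $\Lambda=\ln(\xi_0^2\hat s/\mu^2)$, the
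result is
\begin{equation}
  \label{eq:s}
  s(l_i)=C_A\Big(-\frac1{\ep^2}+\frac\Lambda\ep-\Lambda L_i
  +\frac{L_i^2}{2}\Big)-\beta_0L_i+K\,,\qquad
  K=C_A\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)-\frac{5n_f}{9}\,.
\end{equation}

The second soft term is real emission over the rapidity interval between
the two collinear regions, whose length is $\Lambda-\ln(k^2/\mu^2)$. Its
weight per unit rapidity is $2C_A\,G_1G_2\,u_1\cdot u_2$. After
integration over $k$, this is the same for either choice of projection,
since the two are related by reversing $k$, $l_1$ and $l_2$. With
$L_-=\ln[(l_1-l_2)^2/\mu^2]$, we need
\begin{align}
  \int[dk]\,u_1\cdot u_2&=-\frac1\ep+L_1+L_2-L_-\,,\label{eq:J0}\\
  \int[dk]\,u_1\cdot u_2\,\ln\frac{k^2}{\mu^2}&=-\frac1{\ep^2}
  +\frac{L_1^2+L_2^2+L_1L_2}{2}-\frac{L_-(L_1+L_2)}{2}\,.\label{eq:J1}
\end{align}

To derive these, treat the momenta as complex numbers, so that
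$\psi(k)=1/\bar k$, and take $|l_1|<|l_2|$. The azimuthal average of
$u_1\cdot u_2$ is
\begin{equation}
  \frac1{|k|^2}+\re\sum_{n\ge1}\frac{|k|^{2n-2}}{(\bar l_1l_2)^n}
  \quad(|k|<|l_1|)\,,\qquad
  \re\sum_{n\ge1}\frac{(\bar l_1l_2)^n}{|k|^{2n+2}}\quad(|k|>|l_2|)\,,
\end{equation}
and zero in between. Only the $1/|k|^2$ term needs the regulator. It
contributes $-1/\ep+L_1$ to Eq.~(\ref{eq:J0}) and $-1/\ep^2+L_1^2/2$ to
Eq.~(\ref{eq:J1}). The two series contribute $L_2-L_-$ to the former. In
the latter their dilogarithms cancel, leaving $(L_2-L_-)(L_1+L_2)/2$.

Adding the real term to $s(l_1)+s(l_2)$, all poles cancel. The sum is
$G_1G_2\,S_-$, where
\begin{equation}
  \label{eq:S}
  S_\pm=2C_A\,\ell_\pm\ln\frac{\xi_0^2\,\hat s}{|l_1||l_2|}
  -\beta_0(L_1+L_2)+2K\,.
\end{equation}

The third soft term is the order-$\as^3$ colour-singlet part of the
elastic amplitude. Only its real part interferes with the Born amplitude,
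and unitarity fixes it. Recoilless Wilson lines conserve probability at
each $b$. So does the radiation already counted at $\xi>\xi_0$. Indeed,
at fixed $b$ one replaces $G_1G_2$ by $e^{i(l_1-l_2)\cdot b}$ and
$G_0G_{12}$ by $e^{i(l_1+l_2)\cdot b}$, and Eq.~(\ref{eq:coll}) then
averages to zero. The three soft terms must therefore add up to zero at
each $b$. The third is thus
$-\avg{S_-e^{i(l_1-l_2)\cdot b}}=-\avg{S_+e^{i(l_1+l_2)\cdot b}}$.
Acting on the production amplitude, it gives $-\avg{G_0G_{12}\,S_+}$.

When we add Eq.~(\ref{eq:coll}) for both sectors, $\xi_0$ drops out. The
inclusive ingredient for two incoming quarks is
\begin{equation}
  \label{eq:Iqq}
  I_{qq}=\avg{G_1G_2\,H_--G_0G_{12}\,H_+},\qquad
  H_\pm=2C_A\ln\frac{|l_1||l_2|}{(l_1\pm l_2)^2}
  \left(\ln\frac{\hat s}{|l_1||l_2|}-\frac32\right)
  -\beta_0\ln\frac{l_1^2\,l_2^2}{\mu_R^4}+2K\,.
\end{equation}
Its integrand is equivalent to $H_+[G(l_1)G(-l_2)-G_0G_{12}]$. Averaged
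over the overall sign of the $l_i$, the bracket vanishes when either
$l_i$ does. The integral therefore converges, which justifies the
expansion in $\ep$ under it.%
\footnote{In ordinary quark scattering, real and virtual terms combine in
  a similar way into one rung of the BFKL ladder~\cite{BFKL} and two NLO
  quark impact factors~\cite{Ciafaloni,FFKP}. Those results do not by
  themselves cover VBF, where $P_1$ and $P_2$ are independent of the
  exchanged momentum. In particular, $v_1$ at $P\neq l$ and $v_2$ are
  needed here.}

The gluon channel has no virtual or soft terms. Applying
Eq.~(\ref{eq:B}) to Eq.~(\ref{eq:R}) gives the pole $-2D/\ep$, which is
multiplied by $\int d\xi\,\cP_g=T_R(2-\ep)/3+{\cal O}(\ep^2)$. After
$\overline{\rm MS}$ mass factorisation we are left with
\begin{align}
  I_{gq}=\frac{2T_R}{3}\,\cD
  &+\frac{4T_R}{3}\avg{
    G_1G_2\ln\frac{(P-l_1)^2(P-l_2)^2}{\mu_F^2\,(l_1-l_2)^2}
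    -G_0G_{12}\ln\frac{P^2(P-l_{12})^2}{\mu_F^2\,l_{12}^2}}\nonumber\\
  &+\frac{4T_R}{3(N_c^2-1)}\avg{
    G_1G_2\ln\frac{P^2(P-l_{12})^2}{l_1^2\,l_2^2}
    -G_0G_{12}\ln\frac{(P-l_1)^2(P-l_2)^2}{l_1^2\,l_2^2}},
  \label{eq:Igq}
\end{align}
which converges for the same reason.

The exclusive ingredient consists of the real events, with observable
$O_3$, minus their projections. The difference $O_3-O_B$ vanishes in the
soft and final-state collinear limits. The initial-state limit, $k\to0$
at fixed $\xi$, needs more care, because the exchanged gluons can
rescatter the collinear parton. We now show that
\begin{equation}
  \label{eq:limit}
  k^2\avg{R_a}\to\cD\qquad(k\to0)\,,
\end{equation}
so that the singularity is the one absorbed by the parton distributions.

The singular part of $\Psi_a$ is $\psi(k-c_k)$. In complex notation, put
$r_i=k/(k-l_i)$, and let $T=T_p+T_k$. The corresponding part of
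Eq.~(\ref{eq:R}) is
\begin{equation}
  C_F\,k^2R_a\simeq D\,\re\!\Big[T^2+T\!\cdot\!T_k\,(r_1+r_2-2)
  +T_k^2\,(r_1-1)(\bar r_2-1)\Big]
  +T_k^2\,G_0G_{12}\,\re(r_1\bar r_2-r_{12})\,.
\end{equation}
In the first term $D$ suppresses small $l_i$, so $r_i\to0$ and the
bracket tends to $(T-T_k)^2=T_p^2=C_F$. The second term is dominated by
$l_i\sim k$, and tends to $T_k^2G_0^2$ times the convergent integral
$X=\avg{\re(r_1\bar r_2-r_{12})}$. The averages of $r_2$ and $r_{12}$
over the azimuth of $l_2$ are $\theta(|k|-|l_2|)$ and
$r_1\,\theta(|k-l_1|-|l_2|)$. The $l_2$ integral thus gives
$\re r_1\ln|r_1|^2$, and
\begin{equation}
  X=\int\frac{d^2r}{\pi}\,\frac{\re r\,\ln|r|^2}{|r|^2\,|1-r|^2}=0\,,
\end{equation}
because the integral changes sign under $r\to1/r$. This proves
Eq.~(\ref{eq:limit}). The limit $p\to0$ of the gluon channel follows by
symmetry.

Let $c$ run over the partons that can be collinear to the beam, namely
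the gluon for $a=q$ and both partons for $a=g$. Denote their fractions
and momenta by $\xi_c$ and $k_c$. Let $\Delta_c$ be the change in $O_B$
when the incoming momentum is scaled by $1-\xi_c$, at fixed $P_1$, $P_2$
and $y_H$. We subtract the limit (\ref{eq:limit}) for $|k_c|<\mu_F$ and
add it back in $4-2\ep$ dimensions, where it gives
$-(\mu^2/\mu_F^2)^\ep\,\cP_a\,\cD\,\Delta_c/\ep$. The pole cancels
against the remaining mass-factorisation counterterm, and we obtain
\begin{equation}
  \label{eq:E}
  E_a=\int_0^1\!d\xi\left\{\cP_a\!\int\frac{d^2k}{\pi}\left[
  \Theta_a\avg{R_a}(O_3-O_B)
  -\cD\sum_c\frac{\theta(\mu_F-|k_c|)}{k_c^2}\,\Delta_c\right]
  +\cP_a'\,\cD\sum_c\Delta_c\right\}.
\end{equation}
Here everything is four-dimensional, $\cP_q'=C_F\,\xi$,
$\cP_g'=2T_R\,\xi(1-\xi)$, $\Theta_q=\theta(y-y_0)$ and $\Theta_g=1$. In
the soft limit $\avg{R_q}$ grows like $\ln^2\!k^2/k^2$, while $O_3-O_B$
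and $\Delta_c$ vanish as powers, so the integral is finite.

The order-$\as^3$ non-factorisable partonic cross sections are then
\begin{equation}
  \label{eq:main}
  \hat\sigma^{(3)}_{qq}=\frac{\as^3\,C}{2\pi}\int d\Phi\,
  \big[I_{qq}\,O_B+E_q+\tilde E_q\big]\,,\qquad
  \hat\sigma^{(3)}_{gq}=\frac{\as^3\,C}{2\pi}\int d\Phi\,
  \big[I_{gq}\,O_B+E_g\big]\,.
\end{equation}
The term $\tilde E_q$ is the mirror image of $E_q$, with
$P_1\leftrightarrow P_2$ and all rapidities reversed, and
$\hat\sigma_{qg}$ is the mirror image of $\hat\sigma_{gq}$. Antiquarks
give the same result as quarks. The gluon channel is summed over the
flavours of the produced pair, with $w$ that of the corresponding quark
line. The $gg$ channel starts at order $\as^4$.

The calculation passes several analytic checks, in addition to the
cancellation of the poles and of $\xi_0$. The $C_F$ terms of
Eq.~(\ref{eq:collqq}), which come from $v_0$, reproduce the one-loop
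quark form factor. The constant left in Eq.~(\ref{eq:s}) is the two-loop
cusp coefficient, as expected of a Wilson-line quantity. For $P=l$, the
one-exchange amplitude built from $\Psi_q$ agrees with the massless limit
of Eqs.~(4.6)--(4.8) of Ref.~\cite{FFKP}. Without exchanges, the steps
leading to Eq.~(\ref{eq:Igq}) give the constant $2T_R/3$ per flavour,
the first moment of the gluon coefficient function for $F_2$. The $n_f$
terms of $H_\pm$ agree with those of Ref.~\cite{BLM} at the level of the
integrand.

The result is also independent of $y_0$. For the counterevents we showed
this above Eq.~(\ref{eq:J0}). For the events, put $l'=k-l$. The emission
vertex of sector 1 is $u/l^2=1/(l\,\bar l'\,\bar k)$. That of sector 2,
for the same final state, is $1/(l'\,\bar l\,\bar k)$, which is the
complex conjugate times the phase $k/\bar k$. Since $G$ is real, the two
rates are equal.

To explore the consequences of Eq.~(\ref{eq:main}), we start with
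observables that depend only on the Higgs momentum. For these $E_a=0$,
and one integrates over $P_1$ at fixed $P_1+P_2$. In the $G_1G_2$ terms
of Eqs.~(\ref{eq:Iqq}) and (\ref{eq:Igq}), shift $P_1\to P_1+l_2$ and
$P_2\to P_2-l_2$, and then reverse $l_2$. Each term becomes identical to
its $G_0G_{12}$ partner and cancels it. The same holds for $\cD$. Hence
$d\hat\sigma/(d^2p_H\,dy_H)$ has no leading-power non-factorisable
correction through order $\as^3$. In the gluon channel, where we made no
use of unitarity, this is a further check.

Next, consider the distribution in $P_1$, $P_2$ and $y_H$, where $P_1$
and $P_2$ are the summed hadronic transverse momenta on the two sides of
$y_0$. Again $E_a=0$, so Eqs.~(\ref{eq:Iqq}) and (\ref{eq:Igq}) give the
full answer. The point $P_1=P_2=0$, also used as a benchmark in
Refs.~\cite{LMP,BLM}, can be worked out in closed form for $qq$.

Set $M=\mu_R=1$ and $t_i=l_i^2$, so that $G_i=(1+t_i)^{-2}$. Inserting a
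factor $(t_1t_2)^\nu$ lets us integrate each term separately. The
one-gluon integral is $m(\nu)=\pi(1-\nu)/\sin\pi\nu$. Integrating over
$l_1$ at fixed $l_{12}$ gives $c(\nu)\,(l_{12}^2)^{2\nu-1}$, with
\begin{equation}
  c(\nu)=\frac{\Gamma(\nu)^2\,\Gamma(1-2\nu)}{\Gamma(1-\nu)^2\,\Gamma(2\nu)}
  =\frac2\nu+8\zeta_3\nu^2+{\cal O}(\nu^4)\,.
\end{equation}
The azimuthal average of $2\ell_-$ is $-|\ln(t_1/t_2)|$, which leads to%
\footnote{Put $t_2=rt_1$ with $r<1$. Partial fractions in $t_1$ give
  $Q=-\frac{2\pi}{\sin2\pi\nu}\int_0^1dr\,r^{\nu-1}\ln r\,
  \big[\frac{(1-2\nu)(1+r^{2-2\nu})}{(1-r)^2}
  -\frac{2(r-r^{2-2\nu})}{(1-r)^3}\big]$.
  Cut the integral at $r_0<1$ and expand in $r$. The terms are
  $(1-\nu)^2/x^2-1$ for $x=\nu+n$, minus the same for $x=2-\nu+n$, with
  $n\geq0$, each times a smooth cutoff function of $x$. As $r_0\to1$ the
  constants sum to $-2(1-\nu)$.}
\begin{equation}
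  Q(\nu)=\avg{(t_1t_2)^\nu\,G_1G_2\,\Big|\ln\frac{t_1}{t_2}\Big|}
  =\frac{2\pi}{\sin2\pi\nu}\Big\{(1-\nu)^2
  \big[\zeta(2,\nu)-\zeta(2,2-\nu)\big]-2(1-\nu)\Big\},
\end{equation}
where $\zeta(2,x)$ is the Hurwitz zeta function. It follows that
\begin{align}
  \avg{(t_1t_2)^\nu D}&=m(\nu)^2-c(\nu)\,m(2\nu)
  =1-\frac{\pi^2}{3}+\Big(\frac{2\pi^2}{3}-4\zeta_3\Big)\nu+\dots,\\
  2\avg{(t_1t_2)^\nu(G_1G_2\,\ell_--G_0G_{12}\,\ell_+)}
  &=-Q(\nu)-c'(\nu)\,m(2\nu)=-2-4\zeta_3+8\zeta_3\nu+\dots
\end{align}
The terms linear in $\nu$ supply the factors $\ln t_1t_2$ in $H_\pm$.
Restoring the scales, we have $\cD/G_0^2=1-\pi^2/3$ and
\begin{equation}
  \label{eq:bench}
  \frac{I_{qq}}{G_0^2}=-C_A\left[(2+4\zeta_3)
  \Big(\ln\frac{\hat s}{M^2}-\frac32\Big)+4\zeta_3\right]
  +\beta_0\Big(4\zeta_3-\frac{2\pi^2}{3}\Big)
  +2\Big(1-\frac{\pi^2}{3}\Big)\Big(K+\beta_0\ln\frac{\mu_R^2}{M^2}\Big).
\end{equation}
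The $n_f$ terms reproduce Eq.~(2.22) of Ref.~\cite{BLM}. For $n_f=5$ and
$\mu_R=M$, the right-hand side is $-20.42\,\ln(\hat s/M^2)-6.40$.

\begin{table}[t]
  \centering
  \begin{tabular}{cccc}
    \toprule
    $\sqrt{\hat s}$ [TeV] & \quad order $\as^2$~\cite{LMP}\quad &
    \quad order $\as^3$, running coupling~\cite{BLM}\quad &
    \quad order $\as^3$, Eq.~(\ref{eq:bench})\quad\\
    \midrule
    0.6 & $-0.73\%$ & $-0.22\%$ & $-0.54\%$\\
    1   & $-0.73\%$ & $-0.22\%$ & $-0.67\%$\\
    2   & $-0.73\%$ & $-0.22\%$ & $-0.84\%$\\
    \bottomrule
  \end{tabular}
  \caption{Leading-power non-factorisable terms in the $qq$ channel at
    $P_1=P_2=0$, relative to the Born cross section. The entries are
    values of the closed formulae for $M=\mu_R=80.4$ GeV, $\as=0.12$ and
    $n_f=5$.}
  \label{tab:bench}
\end{table}

Table~\ref{tab:bench} shows that at this point the N$^3$LO term is as
large as the NNLO one, and that the running coupling accounts for only
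about a third of it. The reason is the logarithm of $\hat s$. Once a
gluon has been exchanged, the two quark lines are colour connected and
radiate over the whole rapidity interval between them. A variation of
$\mu_R$ at NNLO does not detect this effect. The benchmark point lies
outside the usual VBF cuts, however. For jet observables $E_q$ contains
its own logarithm of $\hat s$, so the table is not an estimate of the
fiducial correction.

The same radiation determines the effect of a central jet veto. For
central gluons $\avg{R_q}=(C_A/C_F)\,U^2$, where
$U=\int[dl]\,G(l)\,u(l)/l^2$. The azimuthal average of $u(l)$ is
$-\psi(k)\,\theta(|l|-|k|)$. For small $k$, up to powers of $k$, this
gives $U=-\psi(k)\,G_0\,[\ln(M^2/k^2)+f^{(1)}]$, where
$f^{(1)}(P_1,P_2)$ is the finite one-loop function of Ref.~\cite{LMP}.
Vetoing $|k|>Q_0$ in a central window of width $\Delta y$ therefore
changes the cross section, relative to the Born one, by
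\begin{equation}
  \label{eq:veto}
  -\frac{\as^3\,C\,C_A}{3\pi}\,\Delta y
  \left[\ln\frac{M^2}{Q_0^2}+f^{(1)}\right]^3,
\end{equation}
up to terms that stay finite as $Q_0\to0$. The cubic logarithm is of the
kind generated by two Glauber phases in soft-gluon
evolution~\cite{FS,Becher}, where the hard scale in its argument has to
be chosen. Eq.~(\ref{eq:veto}) fixes that scale for this term, and with
it the two subleading logarithms.

With Eq.~(\ref{eq:main}), the eikonal non-factorisable corrections are
known fully differentially one order beyond Ref.~\cite{LMP}, as finite
integrals that can be added to a factorised calculation. Three things
remain to be done. We have not carried out the numerical integration with
parton distributions and experimental cuts. Power corrections in
$\delta$, which change the NNLO term by about $20\%$~\cite{LMQ}, are
unknown at this order. Finally, a complete N$^3$LO prediction for jet
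observables also needs the factorised part, which we have not addressed.
The size of the $\ln\hat s$ term in Eq.~(\ref{eq:bench}) suggests that
it would also be worthwhile to resum it, for which the Wilson-line
description used here is a natural starting point.

\end{document}
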